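\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Singularity of Cannon--Thurston maps\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cannon--Thurston map of a closed fibered hyperbolic $3$-manifold carries measures on the circle to measures on the $2$-sphere. Gadre, Maher, Pfaff and Uyanik showed that the images of Lebesgue and hitting measures on the circle are singular with respect to Lebesgue and hitting measures on the sphere. We give a short proof based on one explicit function on the sphere. Birkhoff's theorem shows that it is positive almost everywhere for the first family of measures. The maximum principle shows that it vanishes almost everywhere for the second.

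The walk on the surface group is assumed to have a finite first moment in $\HH^3$, and the walk on the $3$-manifold group needs no moment. For the measures on the sphere in the original theorem, we show that finite entropy can replace the first moment. Some hypothesis of this kind is necessary.
\end{abstract}

\section{Introduction}

Let $M$ be a closed orientable hyperbolic $3$-manifold fibering over the circle, with fiber $S$. Write $G=\pi_1(M)$ and $N=\pi_1(S)$, so that $N$ is the kernel of a surjection $\phi\colon G\to\ZZ$. The group $G$ acts on $\HH^3$, and any hyperbolic structure on $S$ gives an action of $N$ on $\HH^2$. Cannon and Thurston \cite{CT} constructed a continuous $N$-equivariant map $\iota\colon S^1_\infty\to S^2_\infty$ between the boundaries. We fix basepoints $x_0\in\HH^2$ and $o\in\HH^3$, and write $d$ for distance in $\HH^3$.

We compare two collections of measures. A probability measure on $N$ or $G$ is \emph{non-elementary} if the semigroup generated by its support contains two nontrivial elements with disjoint fixed sets in the corresponding boundary. Its random walk then converges to the boundary, and the law of the limit is the \emph{hitting measure}. As in \cite{GMPU}, a probability measure on one of these groups is \emph{geometric} if its support generates the group as a semigroup and it has a finite exponential moment for a word metric.

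\begin{definition}\label{def:surface}
A \emph{surface measure} is one of the following measures on $S^1_\infty$:
\begin{itemize}
\item Lebesgue measure, for any hyperbolic structure on $S$;
\item the hitting measure of a non-elementary probability measure $\mu$ on $N$.
\end{itemize}
It is \emph{integrable} if it is a Lebesgue measure, or if $\sum_{g}\mu(g)\,d(o,go)<\infty$.
\end{definition}

A finite first moment for a word metric on $N$ implies integrability, so hitting measures of geometric walks on $N$ are integrable.

\begin{definition}\label{def:3manifold}
A \emph{$3$-manifold measure} is one of the following measures on $S^2_\infty$:
\begin{itemize}
\item Lebesgue measure;
\item the hitting measure of a geometric probability measure $\eta$ on $G$.
\end{itemize}
\end{definition}

A probability measure $\lambda$ on $S^2_\infty$ is \emph{$\eta$-stationary} if $\lambda=\sum_g\eta(g)\,g_*\lambda$. The hitting measure of $\eta$ has this property.

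\begin{theorem}\label{thm:main}
If $\nu$ is an integrable surface measure, then $\iota_*\nu$ is singular with respect to every $3$-manifold measure. It is also singular with respect to every $\eta$-stationary measure, where $\eta$ is any probability measure on $G$ with $\eta(N)<1$.
\end{theorem}

A short additional argument weakens the assumption on $\mu$.

\begin{theorem}\label{thm:entropy}
Let $\nu$ be the hitting measure of a non-elementary probability measure $\mu$ on $N$ whose entropy $H(\mu)=-\sum_g\mu(g)\log\mu(g)$ is finite. Then $\iota_*\nu$ is singular with respect to every $3$-manifold measure.
\end{theorem}

The singularity theorem of Gadre, Maher, Pfaff and Uyanik \cite[Theorem~4]{GMPU} is worded for all \emph{full} surface measures, meaning those of full support, with no condition on the tail of $\mu$. \emph{In that generality it is false}, so we cannot prove it as worded. The obstruction is due to Kim and Zimmer \cite[Proposition~6.1]{KZ2}, and we include a proof in Section~\ref{sec:example}.

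\begin{proposition}\label{prop:example}
There is a full surface measure $\nu$ such that $\iota_*\nu$ is equal to a $3$-manifold measure.
\end{proposition}

The argument in \cite[Section~3.3]{GMPU} passes from a positive proportion of the steps of a walk to a positive proportion of the length of a geodesic. This step needs a linear bound on the distance traveled, which integrability supplies. Theorems~\ref{thm:main} and~\ref{thm:entropy} together prove every case of \cite[Theorem~4]{GMPU} except that of walks on $N$ with infinite entropy, where the counterexample lies. They do not require fullness.

\subsection{Statistics for typical geodesics}

Following \cite{GMPU}, we tell the measures apart by the time a typical geodesic spends near the fiber. We measure closeness to the fiber with the Poincar\'e series of $N$. For $x\in\HH^3$ and $\xi\in S^2_\infty$, set
\[
P(x)=\sum_{g\in N}e^{-3d(x,go)},\qquad
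D(\xi)=\liminf_{T\to\infty}\frac1T\int_0^T P(\gamma(s))\,ds,
\]
where $\gamma$ is a unit speed geodesic with $\gamma(+\infty)=\xi$. Lemma~\ref{lem:density} shows that the choice of $\gamma$ does not matter.

\begin{theorem}\label{thm:positive}
If $\nu$ is an integrable surface measure, then $D>0$ almost everywhere for $\iota_*\nu$.
\end{theorem}

\begin{theorem}\label{thm:zero}
Let $\lambda$ be Lebesgue measure on $S^2_\infty$, or an $\eta$-stationary measure with $\eta(N)<1$. Then $D=0$ almost everywhere for $\lambda$.
\end{theorem}

Theorem~\ref{thm:main} follows at once, and the single set $\{D>0\}$ separates all the pairs of measures. The reason for Theorem~\ref{thm:zero} is that a geodesic must share its time among the infinitely many lifts of the fiber. The expected shares form a summable harmonic function on $G/N=\ZZ$, and such a function is zero.

Lower limits are enough for singularity. We do not reprove the finer statements of \cite{GMPU} on the existence of limits and on effective bounds.

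\subsection{Remarks on related work}

The comparison of the two Lebesgue measures goes back to Tukia \cite{Tukia}. The proof in \cite{GMPU} uses the invariant laminations and the Cannon--Thurston metric for surface measures. For $3$-manifold measures it uses local mixing on abelian covers, a local limit theorem and deviation estimates.

Kim and Zimmer \cite{KZ1} proved singularity with respect to Lebesgue measure for walks with finite first moment on rank one groups of infinite covolume. In \cite{KZ2} they showed, in a much more general setting, that two walks with finite first moments and non-singular hitting measures generate commensurable subgroups. This contains the comparison of two hitting measures in Theorem~\ref{thm:main} when both walks have finite first moment. It is the closest earlier work. Their proof uses the moments and positive drift of the walks to build a finite stationary measure on a coset space, and our use of the maximum principle is of the same kind as theirs. Here the harmonic function comes directly from the summability of $D$. As a result we never follow a sample path in $G$, we need no drift or tracking theorem, and $\eta$ needs no moment.

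Hamenst\"adt \cite{Ham} gave a short proof for measure classes on the circle induced by geodesic currents, which she applies to symmetric walks with finite first moment. She uses the intersection form to show that the monodromy moves such a class to a singular one. She then uses almost everywhere injectivity of $\iota$, and total ergodicity on the sphere. Translates under the monodromy are central below as well, but we need none of these three tools, and no symmetry.

Two standard devices also appear. The treatment of repeated visits in Lemma~\ref{lem:birkhoff} is modeled on the Kesten--Spitzer--Whitman theorem on the range of a walk \cite[Section~4]{Spitzer}. The covering argument in Section~\ref{sec:entropy} is the one that bounds dimension by entropy over drift, as in \cite{LePrince}.

\section{Background}\label{sec:background}

Apart from elementary hyperbolic geometry, the proof of Theorem~\ref{thm:main} uses the following facts.

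\paragraph{The Cannon--Thurston map.}
The map $\iota$ is continuous, $N$-equivariant and non-constant. If $g_n\in N$ and $g_nx_0\to\zeta\in S^1_\infty$, then $g_no\to\iota(\zeta)$ \cite{CT}.

\paragraph{Lebesgue measures and the geodesic flow.}
Let $\lambda_x$ be the visual probability measure on $S^2_\infty$ seen from $x\in\HH^3$. Then $\lambda_{gx}=g_*\lambda_x$ and $\lambda_x\le e^{2d(o,x)}\lambda_o$. For a bounded Borel function $f$, the Poisson integral $x\mapsto\int f\,d\lambda_x$ is harmonic. The geodesic flow on $T^1S$ is ergodic for Liouville measure \cite{Hopf}.

\paragraph{Random walks and hitting measures.}
Let $g_1,g_2,\dots$ be independent, with a common non-elementary law on a discrete group of isometries of $\HH^m$. Then for any $x\in\HH^m$, the points $g_1\cdots g_nx$ almost surely converge to a boundary point, whose law is stationary and has no atoms \cite{Kai,MT}. No moment is required. A non-elementary measure on $N$ is also non-elementary for the action on $\HH^3$, since non-commuting elements of $G$ are loxodromic with disjoint fixed sets.

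\paragraph{Birkhoff's theorem.}
If $\sigma$ preserves a probability measure and $F$ is integrable, then $\frac1m\sum_{n<m}F\circ\sigma^n$ converges almost surely to a finite limit $F^*$. This limit is the conditional expectation of $F$ given the invariant sets. In particular, $F^*>0$ almost surely if $F>0$ almost surely.

\section{Singularity of measures}\label{sec:singularity}

We first prove two lemmas about $D$. We then deduce Theorems~\ref{thm:positive} and~\ref{thm:zero}, for Lebesgue measures in Section~\ref{sec:lebesgue} and for random walks in Section~\ref{sec:hitting}.

\subsection{Time spent near the fiber}

Fix $\tau\in G$ with $\phi(\tau)=1$.

\begin{lemma}\label{lem:density}
The function $D$ is well defined, Borel and $N$-invariant. There is a constant $C$ such that $\sum_{k\in\ZZ}D(\tau^k\xi)\le C$ for every $\xi\in S^2_\infty$.
\end{lemma}

\begin{proof}
Balls of some fixed radius about the points $go$, $g\in G$, are disjoint, and $\int_{\HH^3}e^{-3d(x,y)}\,dy=4\pi\int_0^\infty e^{-3r}\sinh^2r\,dr$ is finite. Hence there is a constant $C$ such that for all $x$,
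\begin{equation}\label{eq:sum}
\sum_{k\in\ZZ}P(\tau^kx)=\sum_{g\in G}e^{-3d(x,go)}\le C.
\end{equation}
So $P$ is bounded, and it is uniformly continuous because $P(x)\le e^{3d(x,y)}P(y)$. After a shift of time, the distance between two geodesics with the same forward endpoint tends to zero. Therefore $D(\xi)$ does not depend on $\gamma$. Taking rays from $o$ shows that $D$ is Borel, and $D$ is $N$-invariant because $P$ is. Finally, compute $D(\tau^k\xi)$ along $\tau^k\gamma$. A sum of lower limits of non-negative terms is at most the lower limit of the sums, so \eqref{eq:sum} gives the bound.
\end{proof}

For a probability measure $\lambda$ on $S^2_\infty$, put $U_\lambda(k)=\int D(\tau^k\xi)\,d\lambda(\xi)$. Since $g\in N\tau^{\phi(g)}$, the lemma gives
\begin{equation}\label{eq:U}
\int D(g\xi)\,d\lambda(\xi)=U_\lambda(\phi(g))\quad\text{for all }g\in G,
\qquad \sum_{k\in\ZZ}U_\lambda(k)\le C.
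\end{equation}

The next definition lets us treat both kinds of surface measure together.

\begin{definition}
Let $\sigma$ be an invertible measure-preserving map of a probability space $(\Omega,\PP)$. A \emph{two-sided cocycle} is a family of measurable maps $w_n\colon\Omega\to N$, $n\in\ZZ$, such that
\begin{itemize}
\item $w_{n+m}(\omega)=w_n(\omega)\,w_m(\sigma^n\omega)$ for all $n$ and $m$, and
\item almost surely, $w_no$ converges to distinct points $\xi_\pm\in S^2_\infty$ as $n\to\pm\infty$.
\end{itemize}
We write $\gamma_\omega$ for the unit speed geodesic from $\xi_-$ to $\xi_+$, and $\gamma_\omega(t_n)$ for its closest point to $w_no$, normalized by $t_0=0$.
\end{definition}

\begin{lemma}\label{lem:birkhoff}
For a two-sided cocycle, $D(\xi_+)>0$ almost surely on the event $\{t_n=O(n)\text{ as }n\to+\infty\}$. This event has probability one if $\EE\,d(o,w_1o)<\infty$.
\end{lemma}

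\begin{proof}
Let $V(\omega)$ be the number of $j\in\ZZ$ with $w_j(\omega)=1$. It is at least one, and is almost surely finite because $w_jo$ tends to the boundary in both directions. Define
\[
F(\omega)=e^{-3d(o,\gamma_\omega)}/V(\omega)\in(0,1].
\]
By the cocycle identity, $\gamma_{\sigma^n\omega}=w_n^{-1}\gamma_\omega$ as sets, and $V(\sigma^n\omega)$ is the number of $j$ with $w_j=w_n$. Thus
\[
F(\sigma^n\omega)=e^{-3d(w_no,\gamma_\omega)}/\#\{j: w_j=w_n\}.
\]

Suppose that $t_n=O(n)$. Since $w_no\to\xi_+$, we have $t_n\to+\infty$. So there are $n_0$ and $L>0$, depending on $\omega$, with $0\le t_n\le Ln$ for $n\ge n_0$. For $n_0\le n\le m$, integrating over $[t_n,t_n+1]$ alone gives
\[
\int_0^{Lm+1}e^{-3d(\gamma_\omega(s),w_no)}\,ds\ \ge\ e^{-3}e^{-3d(w_no,\gamma_\omega)}.
\]
Divide by $\#\{j:w_j=w_n\}$ and sum over $n$. On the left, each element of $N$ receives total weight at most one, so
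\[
\int_0^{Lm+1}P(\gamma_\omega(s))\,ds\ \ge\ e^{-3}\sum_{n=n_0}^{m}F(\sigma^n\omega).
\]
Birkhoff's theorem now gives $D(\xi_+)\ge e^{-3}F^*(\omega)/L>0$.

For the last assertion, closest point projection is $1$-Lipschitz, so
\[
|t_n|\le d(o,w_no)\le\sum_{i=0}^{n-1}d\big(o,w_1(\sigma^i\omega)o\big).
\]
If $\EE\,d(o,w_1o)<\infty$, the right side is almost surely $O(n)$ by Birkhoff's theorem.
\end{proof}

\subsection{Lebesgue measure}\label{sec:lebesgue}

\begin{proof}[Proof of Theorem~\ref{thm:positive} for Lebesgue measure]
Let $\Omega=T^1S$ with normalized Liouville measure, and let $\sigma$ be the time-one map of the geodesic flow. Choose a bounded Borel set $\Delta\subset\HH^2$ that meets each $N$-orbit exactly once. Lift the geodesic tangent to $v\in\Omega$ to a geodesic $c_v$ with $c_v(0)\in\Delta$, and define $w_n(v)\in N$ by $c_v(n)\in w_n(v)\Delta$. The cocycle identity holds, and $w_1$ takes finitely many values.

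The points $w_nx_0$ stay within bounded distance of $c_v(n)$, so $\xi_\pm=\iota(c_v(\pm\infty))$. The set of $v$ with $\xi_+\ne\xi_-$ is open, non-empty and flow-invariant, and hence has full measure. By Lemma~\ref{lem:birkhoff}, $D(\iota(c_v(+\infty)))>0$ almost surely. The law of $c_v(+\infty)$ is an average of visual measures, so it is equivalent to Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero} for Lebesgue measure]
The function $u(x)=\int D\,d\lambda_x$ is harmonic and $N$-invariant. Choose $r$ so that the $G$-translates of the ball $B(o,r)$ cover $\HH^3$. For $x\in B(o,r)$ and $g\in G$, \eqref{eq:U} gives
\[
0\le u(gx)=\int D(g\xi)\,d\lambda_x(\xi)\le e^{2r}\,U_{\lambda_o}(\phi(g)).
\]
As $U_{\lambda_o}(k)\to0$ when $|k|\to\infty$, the function $u$ tends to zero at infinity in the non-compact manifold $N\backslash\HH^3$. By the maximum principle $u=0$. In particular $\int D\,d\lambda_o=0$.
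\end{proof}

\subsection{Hitting measure}\label{sec:hitting}

Let $\mu$ be a non-elementary probability measure on $N$, with hitting measure $\nu$. Let $\sigma$ be the shift on the space of sequences $(g_i)\in(N,\mu)^{\ZZ}$, and for $n\ge0$ put
\[
w_n=g_1\cdots g_n,\qquad w_{-n}=g_0^{-1}g_{-1}^{-1}\cdots g_{-n+1}^{-1}.
\]
The two halves are independent non-elementary walks on $\HH^3$. Their limits $\xi_\pm$ are independent with non-atomic laws, and so are almost surely distinct. Thus $(w_n)$ is a two-sided cocycle. By the defining property of $\iota$, the law of $\xi_+$ is $\iota_*\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:positive} for hitting measures]
Integrability says that $\EE\,d(o,w_1o)<\infty$, so Lemma~\ref{lem:birkhoff} applies to this cocycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero} for stationary measures]
By stationarity and \eqref{eq:U},
\[
U_\lambda(k)=\sum_{g\in G}\eta(g)\int D(\tau^kg\xi)\,d\lambda(\xi)=\sum_{g\in G}\eta(g)\,U_\lambda(k+\phi(g)).
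\]
Being non-negative and summable, $U_\lambda$ attains its maximum at some $k$. Choose $g\notin N$ with $\eta(g)>0$. By the displayed equation, the maximum is also attained at $k+\phi(g)$, and hence at $k+j\phi(g)$ for all $j\ge0$. Summability forces the maximum to be zero. In particular $\int D\,d\lambda=U_\lambda(0)=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Surface measures without a moment condition}

\subsection{Finite entropy}\label{sec:entropy}

We use the ball model of $\HH^3$, with Euclidean norm $\|\cdot\|$. For every $3$-manifold measure $\lambda$ there are constants $K,\alpha>0$ such that
\begin{equation}\label{eq:holder}
\lambda\{\xi:\|\xi-y\|\le r\}\le Kr^\alpha\qquad\text{for all }y\in\mathbb{R}^3\text{ and }r>0.
\end{equation}
For Lebesgue measure this is clear. For hitting measures it is Guivarc'h's regularity theorem \cite{Gui}, \cite[Theorem~14.1]{BQ}. That theorem gives \eqref{eq:holder} for the stationary measure on $\mathbb{P}^1(\mathbb{C})$ of any probability measure on $\mathrm{SL}_2(\mathbb{C})$ with finite exponential moment whose support generates a proximal, strongly irreducible semigroup. A lift of a geometric measure on $G$ has these properties.

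The idea is that a walk of finite entropy has only exponentially many likely positions at time $n$. So the points it can approach at a very high exponential rate form a $\lambda$-null set, and Lemma~\ref{lem:birkhoff} handles all other limit points.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $(w_n)$ be the cocycle of Section~\ref{sec:hitting}. Put $h=H(\mu)+1$ and
\[
A_n=\{g\in N:\mu^{*n}(g)\ge e^{-hn}\},
\]
so that $|A_n|\le e^{hn}$. We have $\mu^{*n}(w_n)\ge\mu(g_1)\cdots\mu(g_n)$. By the law of large numbers, almost surely $w_n\in A_n$ for all large $n$.

Put $L=2h/\alpha$. Let $Z$ be the set of $\xi\in S^2_\infty$ such that, for infinitely many $n$, some $g\in A_n$ satisfies $\|go-\xi\|\le e^{-Ln}$. By \eqref{eq:holder}, the $n$th of these conditions has $\lambda$-measure at most $e^{hn}\cdot Ke^{-2hn}$. So $\lambda(Z)=0$ by the Borel--Cantelli lemma.

Next, $\|w_no-\xi_+\|\le K_\omega e^{-t_n}$ for a constant $K_\omega$. To see this, pass to the upper half-space model in which $\gamma_\omega(s)=(0,0,e^{-s})$. There $\xi_+$ is the origin, and $w_no$ lies on the hemisphere of radius $e^{-t_n}$ about it. The M\"obius map back to the ball is Lipschitz for the Euclidean metrics, which gives the bound.

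Almost surely on the event $\xi_+\notin Z$, we therefore have $e^{-Ln}<K_\omega e^{-t_n}$ for all large $n$. Then $t_n=O(n)$, and $D(\xi_+)>0$ by Lemma~\ref{lem:birkhoff}. So $\iota_*\nu$ is carried by $Z\cup\{D>0\}$, which is $\lambda$-null by Theorem~\ref{thm:zero}.
\end{proof}

\subsection{The first return walk}\label{sec:example}

The example below uses Furstenberg's device of inducing a walk on a recurrent subgroup \cite{Fur}.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $a_1,\dots,a_r$ generate $N$, and let $\eta$ be uniform on $\{a_1^{\pm1},\dots,a_r^{\pm1},\tau^{\pm1}\}$. Then $\eta$ is geometric. Let $(z_n)$ be its random walk and $\lambda$ its hitting measure. The walk $\phi(z_n)$ is a lazy simple random walk on $\ZZ$, so $z_n\in N$ at infinitely many times $0=n_0<n_1<\cdots$. By the strong Markov property, $(z_{n_j})$ is a random walk on $N$. Let $\mu$ be its step law.

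The support of $\mu$ contains every $a_i^{\pm1}$. So $\mu$ is non-elementary, and the support of its hitting measure $\nu$ is $N$-invariant. As $N$ acts minimally on $S^1_\infty$, the measure $\nu$ is full.

Almost surely $z_{n_j}x_0$ converges to a point $\zeta$ with law $\nu$, and then $z_{n_j}o\to\iota(\zeta)$. But $(z_{n_j}o)$ is a subsequence of $(z_no)$, whose limit has law $\lambda$. Hence $\iota_*\nu=\lambda$.
\end{proof}

By Theorem~\ref{thm:entropy}, this measure $\mu$ has infinite entropy.

\end{document}
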